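\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\XX}{{\cal X}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\DD}{{\cal D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Minimum--Entropy Couplings that are Cheap to Communicate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given discrete random variables $X$ and $Y$, a functional representation writes $Y=f(X,Z)$ with $Z$ independent of $X$. The least possible $H(Z)$, denoted $R^*$, is the value of a minimum-entropy coupling problem. The least possible $H(Y|Z)$, denoted $C^*$, is the communication cost of one-shot channel simulation. Cicalese, Gargano and Vaccaro asked whether one $Z$ can do well on both counts. We settle this question up to additive constants. Let $G=R^*-H(Y|X)$. We construct a $Z$ that uses exactly the minimum number of fair coin flips, so that $H(Z)\le R^*+2$, and that satisfies $H(Y|Z)\le C^*+\log\log(3+G)+14$. The double logarithm is necessary: if $H(Z)$ may exceed $R^*$ by $\Delta\ge2$ bits, the worst-case excess of $H(Y|Z)$ is $\log\log(3+G/\Delta)\pm O(1)$. The conflict disappears when the number of flips may depend on the input. Every finite channel can be simulated exactly with the Knuth--Yao optimal number of flips on every input, while communicating at most $8.5$ bits more, on average, than the best protocol with unlimited randomness. We also give a version for worst-case inputs.
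\end{abstract}

\section{Introduction and Motivations}

A noisy channel can always be written as a deterministic function of its input and of an independent seed \cite{EK}. Such a description has two natural costs: the randomness contained in the seed, and the information about the input that is still needed to find the output once the seed is known. Each cost has a well developed theory, and the two theories use different constructions. In this paper we study the two costs together.

Let $X$ and $Y$ take values in finite sets $\XX$ and $\YY$, with $|\YY|=n$ and $\Pr\{X=x\}>0$ for all $x$. Let $\p_x$ be the distribution of $Y$ given $X=x$. A \emph{representation} consists of a random variable (r.v.) $Z$ independent of $X$, the \emph{seed}, and a function $f$ such that $f(x,Z)\sim\p_x$ for every $x$. We then write $Y=f(X,Z)$. Put
$$R^*=\min H(Z),\qquad C^*=\min H(Y|Z),\qquad G=R^*-H(Y|X)\ge0,$$
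the two minima being taken separately. Replacing $Z$ by the vector $(f(x,Z))_{x\in\XX}$ does not increase either cost. Hence both minima can be taken over the couplings of the $\p_x$, and they are attained.

\subsection{Functional representations with two objectives}

The number $R^*$ is the minimum entropy of a coupling of the $\p_x$ \cite{Koc}, and computing it is NP-hard \cite{KSS}. Cicalese, Gargano and Vaccaro \cite{CGV} approximated it within $\lceil\log|\XX|\rceil$ bits. Constant gaps were obtained in \cite{Li21,C22,CKQGK}, and approximation schemes in \cite{C25,Wang}. None of these results controls $H(Y|Z)$.

The number $C^*$ lies between $I=I(X;Y)$ and $I+\log(I+1)+O(1)$, by the strong functional representation lemma \cite{LE}, which refines \cite{HJMR}. It has recently been characterized within a constant \cite{FHAL,Li26}. The bounds known to us on the seeds involved are in terms of alphabet sizes. For instance, \cite{LE} gives a seed with at most $|\XX|(n-1)+2$ values, whose entropy may be far above $R^*$.

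The paper \cite{CGV} ends by asking for a seed that brings both $H(Z)$ and $H(Y|Z)$ close to their lower bounds. We show in Theorem~\ref{th:main} that for every integer $\Delta\ge1$ there is a representation with
\begin{equation}\label{eq:intro}
H(Z)\le R^*+\Delta+1,\qquad H(Y|Z)\le C^*+\log\log(3+G/\Delta)+14 .
\end{equation}
For $\Delta=1$ the seed is generated with exactly the fewest fair coin flips that any seed can use. Since $G\le\log n+2$, the price is at most triply logarithmic in the alphabet size. It is a constant when $G$ is bounded, for example when the $\p_x$ are permutations of one another. Theorem~\ref{th:lower} shows that the double logarithm in (\ref{eq:intro}) is correct, up to an additive constant, for every $\Delta$ and every bound on $G$. In particular, the two optima cannot always be reached within constants.

\subsection{One-shot channel simulation with the fewest coins}

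The motivation given in \cite{CGV} is channel simulation. Alice knows $X=x$ and sends a message to Bob, who must output an exact sample of $\p_x$. They share a tape of fair bits. Even with unlimited randomness, the message has expected length at least $C^*$. Even with unlimited communication, they need as many fair bits as the optimal generator of Knuth and Yao \cite{KY} for $\p_x$.

Theorem~\ref{th:sim} meets both bounds with one protocol. It uses no private randomness. On every input it reads \emph{exactly} the Knuth--Yao number of bits, at most $H(\p_x)+2$ on average, and its expected message length is at most $C^*+8.5$. There is no contradiction with Theorem~\ref{th:lower}, because here the number of bits read may depend on $x$.

This is a one-shot reverse Shannon theorem \cite{BSST} that is optimal in randomness, and optimal within a constant in communication. Earlier one-shot protocols use about $\log(|\XX|n)$ shared bits \cite{LE}, or a number of bits bounded through the alphabet sizes at the price of a doubly logarithmic loss in communication \cite{HJMR}. For long memoryless blocks, shared randomness of rate $H(Y|X)$ is known to suffice at communication rate $I$; see \cite{Cuff} for approximate and \cite{YT} for exact simulation. Those works treat private randomness as free, whereas we count all random bits.

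\subsection{Simulation without an input distribution}

Harsha et al.\ \cite{HJMR} showed that, for a fixed distribution $\q$ and with unlimited shared randomness, Alice can make Bob sample any $\p$ by sending $D+O(\log(D+2))$ bits, where $D=D(\p\|\q)$. Theorem~\ref{th:univ} achieves the same bound while reading exactly the Knuth--Yao number of bits for $\p$. One protocol works for all $\p$.

\subsection{Additional relations}

We borrow several ideas. The use of binary digits is that of \cite{KY}, and a related dyadic splitting was applied to couplings in \cite{Li21}. The law of our seed is a dyadic counterpart of the profile, or information spectrum, bound of \cite{CKQGK,SY}. Minima of dyadic prefix masses also appear in \cite{Wang}. Our benchmark for $C^*$ is the functional information of \cite{LE,FHAL}, and the coding distribution in Lemma~\ref{lem:stage} is in the spirit of the analyses of the Poisson representation in \cite{FHAL,Li26}. Common random priorities are the device of min-wise hashing \cite{Bro}. The greedy rule below is the one used for minimum-entropy set cover \cite{CFJ}. Fixing one family of random lists for all inputs is reminiscent of \cite{Much}.

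\subsection{Structure of the paper}

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:algo} presents and analyzes the algorithm behind (\ref{eq:intro}), and Section~\ref{sec:lower} proves the matching lower bound. Sections~\ref{sec:sim} and~\ref{sec:univ} treat channel simulation with random and with worst-case inputs. We write $\log$ for the binary and $\ln$ for the natural logarithm.

\section{Preliminary Results}\label{sec:pre}

We write probabilities in binary, using the terminating expansion when there is one. An \emph{item} is a pair $v=(y,j)$ with $y\in\YY$ and $j\ge0$ an integer. It has \emph{depth} $j$ and \emph{mass} $2^{-j}$. It is an item \emph{of} $\p$ if the digit of weight $2^{-j}$ in $\p(y)$ is $1$. The items of $\p$ of depth at most $\ell$ have total mass
$$F_\p(\ell)=2^{-\ell}\sum_y\lfloor2^\ell\p(y)\rfloor\ \ge\ 1-n2^{-\ell}.$$

\begin{fact}[\cite{KY}]\label{fact:KY}
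A procedure that generates $\p$ from fair coins stops within $\ell$ flips with probability at most $F_\p(\ell)$. Some procedure attains this for all $\ell$, and its expected number of flips lies in $[H(\p),H(\p)+2]$.
\end{fact}

Write $F_x=F_{\p_x}$, and define
$$F(\ell)=\min_xF_x(\ell),\qquad T^*=\sum_{\ell\ge0}(1-F(\ell)),$$
with $F(\ell)=0$ for $\ell<0$. The function $F$ is nondecreasing, $2^\ell F(\ell)$ is an integer, and $1-F(\ell)\le n2^{-\ell}$. Summing the last bound gives $T^*\le\log n+2$.

\begin{lemma}\label{lem:T}
A procedure that generates the seed of a representation from fair coins stops within $\ell$ flips with probability at most $F(\ell)$. Moreover, $T^*\le R^*+2$.
\end{lemma}
\begin{IEEEproof}
Followed by $f(x,\cdot)$, the procedure generates $\p_x$, for every $x$. Fact~\ref{fact:KY} gives the first claim, so the expected number of flips is at least $T^*$. Now take the optimal procedure for a seed of entropy $R^*$.
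\end{IEEEproof}

\medskip
Let $\beta_y(\tau)=\Pr\{\p_X(y)\ge\tau\}$. The \emph{functional information} is
$$I_F=\sum_y\int_0^1\beta_y(\tau)\log\frac1{\beta_y(\tau)}\,d\tau .$$

\begin{fact}[{\cite[Prop.~1]{LE}, \cite{FHAL}}]\label{fact:IF}
It holds that $I_F\le C^*$ and $I_F\le I+\log(I+1)+1$.
\end{fact}

Let $V=(Y,J)$ be the r.v.\ that, given $X=x$, equals each item of $\p_x$ with probability equal to its mass. By Fact~\ref{fact:KY}, $\E J\ge H(Y|X)$. The next lemma shows that revealing the whole item, instead of $Y$ alone, costs only a constant.

\begin{lemma}\label{lem:V}
$I(X;V)\le I_F+\log6$.
\end{lemma}
\begin{IEEEproof}
Given $X=x$ and $V=(y,j)$, let $s\le2^{-j}$ be the sum of the digits of $\p_x(y)$ of weight below $2^{-j}$. Draw $\tau$ uniformly from $(s,s+2^{-j}]$. These intervals partition $(0,\p_x(y)]$. Hence, given $X=x$, the pair $(Y,\tau)$ has density $1$ on $\{0<\tau\le\p_x(y)\}$, and so $I(X;Y,\tau)=I_F$.

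Let $N=\lfloor\log(1/\tau)\rfloor+1-J$. This is a nonnegative integer and $\Pr\{N\ge t\}\le2^{1-t}$, so $\E(N-1)^+\le1$. Comparing with the distribution $\frac132^{-(t-1)^+}$, $t\ge0$, we get $H(N)\le\log3+1$. Since $(Y,\tau,N)$ determines $V$, the lemma follows.
\end{IEEEproof}

\medskip
Our last tool is a labelling rule. Let $U$ be a discrete r.v.\ jointly distributed with $X$. Suppose that each value $u$ comes with a finite set $\Omega_u$ of labels, and that each $x$ that is possible given $U=u$ comes with a nonempty set $\DD(x,u)\subseteq\Omega_u$ of allowed labels. The \emph{greedy rule} for $u$ picks the label that is allowed for the largest conditional probability of unlabelled inputs $x$. It gives this label to all of those inputs, and repeats. Denote the result by $c(x,u)$.

\begin{lemma}\label{lem:greedy}
Let $\theta=|\DD(X,U)|/|\Omega_U|$. If $\Pr\{\theta\le t\}\le t$ for all $t\in[0,1]$, then
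$$H(c(X,U)\,|\,U)\le1+2\log e .$$
\end{lemma}
\begin{IEEEproof}
Let $g(x,u)$ be the probability, given $U=u$, of the set of inputs that receive the same label as $x$. The entropy in question is $\E\log(1/g)$, where $g=g(X,U)$.

Fix $u$, a label $c\in\Omega_u$ and $\gamma>0$. Consider the inputs $x$ with $c\in\DD(x,u)$ and $g(x,u)\le\gamma$. When the first of them was labelled, $c$ could have been given to all of them. By the greedy choice, their total conditional probability is at most $\gamma$. Averaging over $c\in\Omega_u$ and over $U$ gives $\E[\theta\,{\bf1}\{g\le\gamma\}]\le\gamma$.

If $a=\Pr\{g\le\gamma\}$, the left-hand side is at least $\int_0^a(a-t)\,dt=a^2/2$. Thus $\Pr\{g\le\gamma\}\le\sqrt{2\gamma}$, and $\E\log(1/g)\le\int_0^1\log(2/a^2)\,da=1+2\log e$.
\end{IEEEproof}

\section{An Algorithm to Approximate $R^*$ and $C^*$ Together}\label{sec:algo}

Fix an integer $\Delta\ge1$. For $i\ge0$ let
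$$\lambda_i=F(i\Delta)-F((i-1)\Delta),\qquad\nu_i=2^{i\Delta}\lambda_i .$$
The $\nu_i$ are integers and $\sum_i\lambda_i=1$. Our seed takes the values $(i,c)$ with $1\le c\le\nu_i$, each with probability $2^{-i\Delta}$. We call its first coordinate $S$ the \emph{stage}. If $L$ has distribution function $F$, then $S$ is distributed as $\lceil L/\Delta\rceil$. By Lemma~\ref{lem:T},
\begin{equation}\label{eq:HZ}
H(Z)=\Delta\,\E S\le T^*+\Delta-1\le R^*+\Delta+1 .
\end{equation}

It remains to choose $f$. A \emph{piece} of stage $i$ is a pair $(v,\sigma)$, where $v$ is an item of depth $j\le i\Delta$ and $\sigma$ is a binary string of length $i\Delta-j$. Its mass is $2^{-i\Delta}$. Algorithm~\ref{alg} matches, for each $x$, the values of the seed with pieces of the items of $\p_x$.

\begin{algorithm}[ht]
\caption{The construction of $f$}\label{alg}
\begin{algorithmic}[1]
\STATE give each input $x$ an empty queue
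\FOR{$i=0,1,2,\dots$}
\STATE in every queue, replace each piece $(v,\sigma)$ by the $2^\Delta$ pieces of stage $i$ that extend it\label{l:split}
\STATE for each $x$, add to its queue all stage-$i$ pieces of the items of $\p_x$ with depth in $((i-1)\Delta,i\Delta]$\label{l:add}
\STATE give each piece of stage $i$ an independent uniform priority in $(0,1)$, the same for all $x$
\STATE each $x$ \emph{serves}, and removes from its queue, the $\nu_i$ pieces of smallest priority
\FOR{each piece $u=((y,j),\sigma)$ served by some input in this stage, in a fixed order}
\STATE for each $x$ serving $u$, let $\DD(x,u)$ be the set of labels in $\Omega_u=\{1,\dots,\nu_i\}$ not yet used by $x$ in this stage
\STATE compute $c(x,u)$ by the greedy rule, under the law of $X$ conditioned on serving $u$
\STATE for each $x$ serving $u$, set $f(x,(i,c(x,u)))\leftarrow y$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

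\subsection{How Algorithm~\ref{alg} works: an informal description and an example}

An item enters the queue as soon as the values of the seed are small enough to fit inside it. It then waits, being cut into smaller pieces, until all of it has been served. The common priorities encourage different inputs to serve the same pieces. The greedy rule encourages them to attach a common piece to the same value of the seed. Both effects make $f(x,Z)$ agree across inputs, which is what keeps $H(Y|Z)$ small.

For example, let $\Delta=1$ and $\YY=\{a,b,c,d\}$, with $\p_1=(\frac12,\frac14,\frac18,\frac18)$ and $\p_2=(\frac14,\frac14,\frac14,\frac14)$. Then $F(1)=0$, $F(2)=\frac34$ and $F(3)=1$, so $\nu_2=3$ and $\nu_3=2$. At stage 2, input 1 serves the two halves of $(a,1)$ and the item $(b,2)$. Input 2 serves three of its four items, and keeps, say, $(d,2)$ for stage 3. One possible outcome is
$$\begin{array}{c|ccccc}
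\Pr\{Z=z\}&1/4&1/4&1/4&1/8&1/8\\\hline
f(1,z)&b&a&a&c&d\\
f(2,z)&b&a&c&d&d
\end{array}$$

\subsection{The proof of correctness of Algorithm~\ref{alg}}

\begin{lemma}\label{lem:correct}
For every choice of distinct priorities, the algorithm defines a representation. Moreover, the pieces of an item $v$ of $\p_x$ that are served by $x$ have total mass equal to the mass of $v$.
\end{lemma}
\begin{IEEEproof}
By induction on $i$, after line~\ref{l:add} the queue of $x$ has mass
\begin{equation}\label{eq:Q}
Q_x(i)=F_x(i\Delta)-F((i-1)\Delta)\ge\lambda_i .
\end{equation}
So it contains at least $\nu_i$ pieces, and the service is possible. The $\nu_i$ served pieces receive distinct labels, so they are in bijection with the seed values of stage $i$. The served part of an item never exceeds its mass. The total mass served by $x$ is $\sum_i\lambda_i=1$, so every item of $\p_x$ is served in full. Hence $f(x,Z)\sim\p_x$.
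\end{IEEEproof}

\subsection{The guaranteed additive gap of Algorithm~\ref{alg}}

Fix the priorities for the moment, and let $U=(V,\sigma)$ be the piece that $X$ matches with $Z$. By Lemma~\ref{lem:correct}, $(X,V)$ has the law described in Section~\ref{sec:pre}. Append independent fair bits to $\sigma$ to obtain an infinite string $\omega$. Given $X$ and $V$, the possible strings $\sigma$ form a prefix code with Kraft sum $1$, and each has probability $2^{-|\sigma|}$. Therefore $\omega$ is uniform and independent of $(X,V)$, and $U$ is a function of $(V,\omega,S)$.

Since $U$ is a function of $(X,Z)$ and $Z$ is independent of $X$,
$$H(Y|Z)\le H(U|Z)=I(X;U,Z)\le I(X;U)+H(Z|U).$$
Given $X$ and $S=i$, the fraction $\theta$ of allowed labels is uniform on $\{1/\nu_i,2/\nu_i,\dots,1\}$. So Lemma~\ref{lem:greedy} applies, and $H(Z|U)\le1+2\log e$. Also $I(X;U)\le I(X;V,\omega,S)\le I(X;V)+H(S|V,\omega)$. With Lemma~\ref{lem:V} we obtain
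\begin{equation}\label{eq:chain}
H(Y|Z)\le I_F+6.5+H(S|V,\omega).
\end{equation}
What is left is the cost of saying when a piece is served. A direct encoding of the waiting time would cost about $\log(G/\Delta)$ bits. The next lemma shows that, thanks to the common priorities, only its order of magnitude has to be paid for.

\begin{lemma}\label{lem:stage}
Averaged over the priorities, $H(S|V,\omega)\le\log\log(3+G/\Delta)+7$.
\end{lemma}
\begin{IEEEproof}
The law of $(X,V,\omega)$ does not depend on the priorities, so this triple is independent of them. Let $A=\lceil J/\Delta\rceil$ be the stage at which $V$ enters the queue. For $i\ge A$, let $\xi_i$ be the priority of the stage-$i$ piece of $V$ whose string is a prefix of $\omega$. Then $S$ is the stage at which $X$ serves one of these pieces. Put $w(a,i)=\lambda_a+\dots+\lambda_i$ and
$$\Theta=\xi_S\,w(A,S)/\lambda_S .$$

\emph{Step 1: $\E\log(1+\Theta)\le2$.} Condition on $X=x$, on $V$ and on $\omega$, and let $a$ be the value of $A$. At stage $i$ the queue holds exactly $N_i=2^{i\Delta}Q_x(i)$ pieces, and their priorities are fresh. So a piece in the queue is served with probability $h_i=\nu_i/N_i=\lambda_i/Q_x(i)$, where $h_i=0$ if $\lambda_i=0$. Given that it is served, its rank is uniform on $\{1,\dots,\nu_i\}$, and its expected priority is $(\nu_i+1)/(2N_i+2)\le h_i$. Let
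$$\Pi_i=\prod_{t=a}^{i-1}(1-h_t)=\Pr\{S\ge i\}.$$
By (\ref{eq:Q}), $Q_x(t+1)\ge Q_x(t)-\lambda_t=(1-h_t)Q_x(t)$. Hence $Q_x(t)\Pi_i\le Q_x(i)\Pi_t$ for $a\le t\le i$, and
$$\Pi_i\,w(a,i)=\sum_{t=a}^ih_tQ_x(t)\Pi_i\le Q_x(i)\sum_{t=a}^ih_t\Pi_t\le Q_x(i).$$
It follows that $\E[\Theta\,|\,S=i]\le h_iw(a,i)/\lambda_i\le1/\Pi_i$. As $\Pi_i$ is the tail of $S$, we have $\Pr\{\Pi_S\le t\}\le t$. By Jensen's inequality,
$$\E\log(1+\Theta)\le\E\log(1+1/\Pi_S)\le\int_0^1\log(1+1/t)\,dt=2 .$$

\emph{Step 2: a code for $S$.} Let $M=\lfloor3+G/\Delta\rfloor$ and $\kappa=1/\log(3+G/\Delta)\in(0,1)$. Divide the stages $i\ge A$ into consecutive blocks of length $M$, and let $b_i=1+\lfloor(i-A)/M\rfloor$ be the number of the block of $i$. Put $w_i=w(A,i)$ and $W_i=w(A,A+b_iM-1)$. For $i\ge A$ with $\lambda_i>0$, define
$$\rho(i)=2^{-b_i}\,\kappa\Bigl(\frac{w_i}{W_i}\Bigr)^{\kappa}\Bigl(1+\frac{\xi_iw_i}{\lambda_i}\Bigr)^{-2}.$$
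These weights depend only on $V$, $\omega$ and the priorities. Given $V$ and $\omega$, the last factor has mean at most $\lambda_i/w_i$. By concavity, $\kappa\lambda_iw_i^{\kappa-1}\le w_i^\kappa-w_{i-1}^\kappa$, with $w_{A-1}=0$. This telescopes within a block, so block $b$ contributes at most $2^{-b}$ to $\E\sum_i\rho(i)$. Thus $\E\sum_i\rho(i)\le1$, and $\E\log\sum_i\rho(i)\le0$.

Entropy is at most cross-entropy with the normalized weights. So the average of $H(S|V,\omega)$ is at most
\begin{equation}\label{eq:four}
\E\log\frac1{\rho(S)}=\E b_S+\log\frac1\kappa+\kappa\,\E\log\frac{W_S}{w_S}+2\,\E\log(1+\Theta).
\end{equation}

\emph{Step 3: the remaining terms.} By (\ref{eq:HZ}) and $\Delta\,\E A\ge\E J\ge H(Y|X)$, we have $\E(S-A)\le G/\Delta+2\le M$. Hence $\E b_S\le2$. Next, $w_S\ge\lambda_S$ gives
$$W_S/w_S\le(\lambda_S+\dots+\lambda_{S+M-1})/\lambda_S .$$
Since $\Pr\{S=i\}=\lambda_i$, the right-hand side has mean at most $M$. So the third term of (\ref{eq:four}) is at most $\kappa\log M\le1$. Altogether (\ref{eq:four}) is at most $2+\log\log(3+G/\Delta)+1+4$.
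\end{IEEEproof}

\medskip
We can now prove our main result.

\begin{theorem}\label{th:main}
For every pair $(X,Y)$ and every integer $\Delta\ge1$ there is a representation with
$$H(Z)\le R^*+\Delta+1,\qquad H(Y|Z)\le I_F+\log\log(3+G/\Delta)+14,$$
where $I_F\le C^*$. For $\Delta=1$, the seed has entropy $T^*$, and it can be generated with a number of fair coin flips that is stochastically no larger than for the seed of any other representation.
\end{theorem}
\begin{IEEEproof}
The first bound is (\ref{eq:HZ}). By (\ref{eq:chain}) and Lemma~\ref{lem:stage}, the second holds on average over the priorities, hence for some choice of them. For $\Delta=1$, we have $F_\p=F$ when $\p$ is the law of $Z$. The last claim thus follows from Fact~\ref{fact:KY} and Lemma~\ref{lem:T}.
\end{IEEEproof}

\medskip
In particular $G\le R^*\le T^*\le\log n+2$. The question in \cite{CGV} refers to the lower bounds $H(\bigwedge_x\p_x)$ and $I$, where $\bigwedge$ is the greatest lower bound under majorization. Compton \cite{C22} proved that $R^*\le H(\bigwedge_x\p_x)+\log e$. Together with Fact~\ref{fact:IF}, this gives the following form of the functional representation lemma.

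\begin{corollary}
Every pair $(X,Y)$ has a representation with
$$H(Z)\le H\Bigl(\bigwedge_x\p_x\Bigr)+3.5,\qquad H(Y|Z)\le I+\log(I+1)+\log\log(5+\log n)+15 .$$
\end{corollary}

\subsection{The time complexity}

Let $\Delta=1$. By (\ref{eq:Q}), a queue holds at most $2^i(1-F(i-1))\le2n$ pieces, and only pieces in some queue need a priority. So each stage takes a number of operations polynomial in $|\XX|$ and $n$. If all the $\p_x(y)$ have at most $B$ binary digits, the algorithm ends after stage $B$. In general, evaluating $f(x,Z)$ requires the stages up to $S$, and $\E S\le\log n+2$. The bound on $H(Z)$ always holds, and the bound on $H(Y|Z)$ holds in expectation. The algorithm never needs to know $R^*$ or $G$.

\section{The Gap Cannot be Improved}\label{sec:lower}

We build a channel whose output has a \emph{level}, with much smaller probabilities at higher levels. One special input forces every economical seed to determine a uniformly distributed level. Each other input must move that level down by an amount that reveals a scale.

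Fix integers $\Delta\ge1$ and $m\ge2$, and a power of two $k\ge8$. Let $N=k^22^m$ and $\Gamma=2k\Delta$. The input $X$ is uniform on
$$\XX=\{\circ\}\cup\{(s,c):0\le s<m,\ 0\le c<k\}.$$
The outputs are the pairs $(a,r)$ with level $0\le a<N$ and $1\le r\le2^{\Gamma a}$. We set $\p_x(a,r)=\mu_x(a)2^{-\Gamma a}$, where $\mu_\circ(a)=1/N$ and the other $\mu_x$ are defined as follows.

For $x=(s,c)$, cut the levels just before each integer congruent to $c2^s$ modulo $k2^s$. Call the resulting intervals \emph{windows}, and call a window \emph{full} if it has length $k2^s$. The windows that are not full have total length at most $k2^s$. On a full window, $\mu_x$ equals $k/N$ on the first $2^s$ levels and $0$ on the rest. Elsewhere $\mu_x$ equals $1/N$. Thus $\mu_x$ and $\mu_\circ$ give the same mass to each window.

\begin{lemma}\label{lem:inst}
For this channel, $R^*=H(\p_\circ)$, $G\le\Gamma k2^m+\log k$ and $C^*\le\log(ek)$.
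\end{lemma}
\begin{IEEEproof}
Clearly $R^*\ge H(\p_\circ)$. Conversely, $\p_x$ can be generated from a seed with law $\p_\circ$. In a full window starting at $t$, send level $t+i2^s+d$ to level $t+d$, for $0\le i<k$ and $0\le d<2^s$, and spread its symbols evenly. Leave the other levels unchanged. This lowers each level by less than $k2^m$. Since $\mu_x\le k/N$, we get $H(\p_\circ)-H(\p_x)\le\Gamma k2^m+\log k$.

Finally, $\p_x\le k\p_\circ$. Use rejection sampling, with the proposals from $\p_\circ$ and the acceptance variables as the seed. Given the seed, $Y$ is determined by the index of the accepted proposal. This index is geometric with mean $k$, so its entropy is at most $\log(ek)$.
\end{IEEEproof}

\begin{lemma}\label{lem:forced}
Every representation of this channel with $H(Z)\le R^*+\Delta$ satisfies
$$H(Y|Z)\ge(1-5/k)\log(mk+1)-3 .$$
\end{lemma}
\begin{IEEEproof}
Let $L_x$ be the level of $f(x,Z)$, and let $\ell=\log(1/P_Z(Z))$. Since $P_Z(z)\le\p_x(f(x,z))$, we have
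$$\ell\ge\log N+\Gamma L_\circ,\qquad\ell\ge\log(N/k)+\Gamma L_x .$$
The r.v.\ $\eta=\ell-\log N-\Gamma L_\circ$ is therefore nonnegative, and $\E\eta=H(Z)-H(\p_\circ)\le\Delta$. Also $\Gamma(L_x-L_\circ)\le\eta+\log k$. The levels are integers and $\Gamma\ge2\log k$, so $(L_x-L_\circ)^+\le2\eta/\Gamma$. Hence $\E(L_x-L_\circ)^+\le1/k$.

Fix $x=(s,c)$, and number its windows in increasing order. Let $\delta$ be the window number of $L_x$ minus that of $L_\circ$. The two numbers have the same law, so $\E\delta=0$ and
$$\Pr\{\delta\ne0\}\le\E|\delta|=2\E\delta^+\le2\E(L_x-L_\circ)^+\le2/k .$$
Let ${\cal E}$ be the event that $X=(s,c)$ for some $s$ and $c$, that $L_X$ and $L_\circ$ lie in the same full window of $X$, and that $L_\circ$ is not among the first $2^{s+1}$ levels of this window. As $L_\circ$ is uniform and independent of $X$,
$$\Pr\{{\cal E}^c\}\le\frac1{mk+1}+\frac2k+\frac{k2^{m-1}}N+\frac2k\le\frac5k .$$

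On ${\cal E}$, the level $L_X$ is among the first $2^s$ of its window. Thus $c=\lfloor L_X/2^s\rfloor\bmod k$, and $2^s<L_\circ-L_X<k2^s$. So
$$t=s+\log k-1-\lfloor\log(L_\circ-L_X)\rfloor$$
is a nonnegative integer, and $(L_X,L_\circ,t)$ determines $X$. If $t\ge i\ge1$, then $L_\circ-L_X<k2^{s-i}$. The offset of $L_\circ$ in its window then lies in $[2^{s+1},2^s+k2^{s-i})$, which has probability at most $2^{-i}$. Hence $\E[t\,{\bf1}_{\cal E}]\le1$.

Given $(L_X,L_\circ)$, we can describe $X$ by the indicator of ${\cal E}$, followed by $t$ in unary on ${\cal E}$, and by $X$ itself otherwise. Therefore
$$H(X|L_X,L_\circ)\le1+2+(5/k)\log(mk+1).$$
We conclude from $H(Y|Z)=I(X;Y,Z)\ge I(X;L_X,L_\circ)$ and $H(X)=\log(mk+1)$.
\end{IEEEproof}

\begin{theorem}\label{th:lower}
For every integer $\Delta\ge1$ and every real $g\ge0$ there is a pair $(X,Y)$ with $G\le g\Delta$ such that every representation with $H(Z)\le R^*+\Delta$ satisfies
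$$H(Y|Z)\ge C^*+\log\log(3+g)-8 .$$
\end{theorem}
\begin{IEEEproof}
If $\log\log(3+g)<8$, a constant $X$ will do. Otherwise let $k$ be the largest power of two with $2k\le\log(3+g)$, and let $m=k$. Then $k\ge128$ and $\log k>\log\log(3+g)-2$. By Lemma~\ref{lem:inst},
$$G/\Delta\le2k^22^k+\log k\le2^{2k}-3\le g .$$
By Lemma~\ref{lem:forced}, $H(Y|Z)\ge2\log k-4\ge C^*+\log k-4-\log e$.
\end{IEEEproof}

\medskip
Theorem~\ref{th:main}, used with $\Delta-1$, and Theorem~\ref{th:lower} determine the worst-case tradeoff.

\begin{corollary}
Let $\Delta\ge2$ be an integer and $G_0\ge0$. Over all pairs with $G\le G_0$, the supremum of
$$\min\{H(Y|Z)-C^*:\ H(Z)\le R^*+\Delta\}$$
is $\log\log(3+G_0/\Delta)\pm O(1)$, with an absolute constant.
\end{corollary}

\begin{remark}
Take $k=8$ and let $m\to\infty$. Then $I\le C^*<4.5$, while $H(Y|Z)\to\infty$ for all seeds within $\Delta$ bits of $R^*$. So for such seeds no bound on $H(Y|Z)$ in terms of $I$ alone is possible.
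\end{remark}

\begin{remark}
Some slack in $H(Z)$ is needed even when $G=0$. Let $X$ be uniform, and let the $\p_x$ be the $n$ cyclic shifts of a nearly uniform vector with distinct entries. Then $C^*<2$ by rejection sampling. If $H(Z)=R^*$, every $f(x,\cdot)$ is a bijection that preserves probabilities, and so $H(Y|Z)=\log n$.
\end{remark}

\section{Extending the Results to Channel Simulation}\label{sec:sim}

In a \emph{protocol}, Alice and Bob share an infinite tape $\omega$ of fair bits, which they read from left to right. They have no other randomness. Alice, who knows $x$, sends a binary message. Bob reads it bit by bit, must recognize its end, and outputs a symbol with law $\p_x$. Let $T$ be the number of tape cells read by at least one party.

Fact~\ref{fact:KY} gives $\Pr\{T\le\ell\,|\,X=x\}\le F_x(\ell)$. For a fixed tape the messages are prefix-free, so their expected length is at least $H(Y|\omega)\ge C^*$. Both bounds remain true if private coins are allowed and counted in $T$.

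We need a form of Shannon--Fano--Elias coding \cite{CT} in which Bob never reads further along the tape than Alice.

\begin{lemma}\label{lem:send}
Suppose that for each $j$ there is a finite list of candidates of depth $j$, whose weights lie in $[0,1]$ and are determined by the first $j$ tape bits. Let $\Lambda$ be the total weight of all candidates. Suppose Alice reads $J$ bits and selects a candidate of depth $J$ and weight $\rho>0$. Then she can identify it to Bob, who reads the same $J$ bits, with a message of length at most $\log(1/\rho)+3+\Lambda$. If $\Lambda\le1$ for all tapes, $\log(1/\rho)+2$ bits suffice.
\end{lemma}
\begin{IEEEproof}
Lay consecutive half-open intervals on $[0,\infty)$, with lengths equal to the weights, in order of increasing depth. The intervals of depth at most $j$ are determined by the first $j$ tape bits. Alice's interval contains a dyadic interval of length $2^{-d}$, where $d=\lceil\log(1/\rho)\rceil+1$. She describes it by its integer part in unary, omitted if $\Lambda\le1$ always, followed by $d$ binary digits.

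Bob reads the integer part and starts with $j=0$. He reads digits until the dyadic interval described so far lies inside one interval of depth $j$, or to the right of all intervals of depth at most $j$. In the first case he stops. In the second he reads one more tape bit, increases $j$, and continues. One of the two cases occurs by the last digit at the latest. Bob's interval always contains Alice's dyadic interval, so he stops at $j=J$ with the correct candidate. Alice sends only the digits that he reads.
\end{IEEEproof}

\begin{theorem}\label{th:sim}
For every pair $(X,Y)$ there is a protocol such that $\Pr\{T\le\ell\,|\,X=x\}=F_x(\ell)$ for all $x$ and $\ell$, and whose expected message length is at most $I_F+8.5\le C^*+8.5$. In particular, $\E[T|X=x]\le H(\p_x)+2$.
\end{theorem}
\begin{IEEEproof}
Process all items in a fixed order of nondecreasing depth. Consider an item $v$ of depth $j$. For each $x$ such that $v$ is an item of $\p_x$, let $\DD(x,v)$ consist of the strings in $\Omega_v=\{0,1\}^j$ that have no prefix among the words already given to $x$. Choose the word $c(x,v)\in\DD(x,v)$ by the greedy rule, under the law of $X$ given $V=v$.

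The earlier words of $x$ are prefix-free and have length at most $j$. So $\theta=|\DD(x,v)|/2^j$ is the total mass of $v$ and of the later items of $\p_x$. Hence $\DD(x,v)$ is nonempty, and $\Pr\{\theta\le t\}\le t$. For each $x$, the words form a prefix code with Kraft sum $1$.

Alice reads the tape until it spells a word $c(x,v)$, and takes $V=v$. Then $V$ has the law of Section~\ref{sec:pre}, and she has read $J$ bits. The rest of the tape is independent of $(X,V)$. By Lemmas~\ref{lem:V} and~\ref{lem:greedy},
$$H(V|\omega)=I(X;V,\omega)\le I(X;V)+H(c(X,V)|V)\le I_F+6.5 .$$
Give each item $v$ the weight $\Pr\{V=v|\omega\}$. This is the probability of the set of inputs $x$ for which $c(x,v)$ is a prefix of $\omega$. It depends only on the first $j$ tape bits, and the weights sum to at most $1$. By Lemma~\ref{lem:send}, Alice can send $V$ with at most $H(V|\omega)+2$ bits on average, and $T=J$. Bob outputs the first coordinate of $V$.
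\end{IEEEproof}

\medskip
The construction is deterministic. Since $|\DD(x,v)|\le2^j(1-F_x(j-1))\le2n$, each depth takes a polynomial number of operations.

\section{An Extension to Worst-Case Inputs}\label{sec:univ}

We now drop the distribution of $X$. Alice's input is an arbitrary distribution $\p$ on $\YY$, and Bob knows only a reference distribution $\q$ with full support.

\begin{theorem}\label{th:univ}
For every $\q$ there is a protocol with the following properties for every $\p$. Bob's output has law $\p$, and $\Pr\{T\le\ell\}=F_\p(\ell)$ for all $\ell$. With $D=D(\p\|\q)$, the expected message length is at most
$$D+2\log(D+2)+4\log\log(D+4)+O(1),$$
where the constant is absolute.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: weights.} Let $\varphi(t)=\log t+2\log(1+\log t)+1$, which is increasing and concave for $t\ge1$. Let $\pi(t)=2^{-\varphi(t)}$. Then $\sum_{t\ge1}\pi(t)\le1$, since the Elias code \cite{Eli} has lengths at most $\varphi(t)$. For an item $v=(y,j)$, let $r(v)$ be the least integer $r\ge0$ with $2^{-j}\le2^r\q(y)$, and put
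$$u(v)=2^{-r(v)-1}\pi(r(v)+1).$$
The items with given $y$ and $r$ have total mass at most $2^{r+1}\q(y)$. Therefore
\begin{equation}\label{eq:u}
\sum_{v=(y,j)}2^{-j}u(v)\le1 .
\end{equation}
Let $V=(Y,J)$ be an item of $\p$, drawn according to mass. Since $2^{-J}\le\p(Y)$, we have
$$r(V)\le1+\Bigl(\log\frac{\p(Y)}{\q(Y)}\Bigr)^+\le1+\log\frac{\p(Y)}{\q(Y)}+\frac{\q(Y)}{\p(Y)} .$$
So $\E r(V)\le D+2$, and
\begin{equation}\label{eq:d}
\E\log(1/u(V))\le D+3+\varphi(D+3).
\end{equation}

\emph{Step 2: one family of lists for all inputs.} Fix an order of the items by nondecreasing depth. Give each item $v$ of depth $j$ a list $c_{v,1},c_{v,2},\dots$ of independent uniform strings of length $j$. Call a set $\PP$ of items \emph{feasible} if its total mass is at most $1$. The items of a feasible set choose words in order. Each takes the first entry of its list that has no prefix among the words already chosen.

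Let $t_v$ be the index of the entry taken by $v$, and let $\theta_v>0$ be $1$ minus the mass of the earlier items of $\PP$. Both depend on $\PP$. For fixed $\PP$, the $t_v$ are independent and geometric with parameters $\theta_v$. So $\theta_v(t_v-1)$ is stochastically dominated by a standard exponential r.v., and $\E e^{\theta_v(t_v-1)/2}\le2$.

Let $U_\ell$ be the sum of $u(v)$ over all items of depth at most $\ell$, and define
$$\Phi=\sum_{\ell\ge0}2^{-\ell-1}e^{-U_\ell}\sum_{\PP}\ \prod_{v\in\PP}\frac{u(v)}2\,e^{\theta_v(t_v-1)/2}.$$
The inner sum runs over the feasible sets of items of depth at most $\ell$. Its mean is at most $\prod_v(1+u(v))\le e^{U_\ell}$, the product being over those items. So $\E\Phi\le1$, and we fix lists for which $\Phi\le1$.

Now take any $\p$, and let $\PP_\ell$ be the set of its items of depth at most $\ell$. The numbers $t_v$ and $\theta_v$ of an item $v\in\PP_\ell$ do not depend on $\ell$. Each term of $\Phi$ is at most $1$, so
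$$\frac12\sum_{v\in\PP_\ell}\theta_v(t_v-1)\le\sum_{v\in\PP_\ell}\ln\frac2{u(v)}+U_\ell+(\ell+1)\ln2 .$$
Multiply by $2^{-\ell-1}$ and sum over $\ell$. An item of depth $j$ receives the coefficient $2^{-j}$, so by (\ref{eq:u}),
$$\tfrac12\,\E[\theta_V(t_V-1)]\le\E\ln(2/u(V))+1+2\ln2 .$$
By (\ref{eq:d}), $\E[\theta_Vt_V]=O(D+2)$. Also $\Pr\{\theta_V\le t\}\le t$, so $\E\log(1/\theta_V)\le\log e$. Jensen's inequality gives $\E\log t_V\le\log(D+2)+O(1)$, and then
\begin{equation}\label{eq:t}
\E\varphi(t_V)\le\log(D+2)+2\log\log(D+4)+O(1).
\end{equation}

\emph{Step 3: the protocol.} The words chosen by the items of $\p$ form a prefix code with Kraft sum $1$. Alice reads the tape until it spells one of them, which selects $V$ with the required law. The candidates are the pairs $(v,t)$ such that $t_v=t$ for some feasible set containing $v$. There are finitely many at each depth. The weight of $(v,t)$ is $u(v)\pi(t)$ if $c_{v,t}$ is a prefix of the tape, and $0$ otherwise. By (\ref{eq:u}), $\E\Lambda\le1$.

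Alice sends $(V,t_V)$ using Lemma~\ref{lem:send}, and Bob outputs $Y$. Then $T=J$, and the expected length is at most $\E\log(1/u(V))+\E\varphi(t_V)+4$. The theorem follows from (\ref{eq:d}) and (\ref{eq:t}).
\end{IEEEproof}

\medskip
A logarithmic term is unavoidable here even with unlimited randomness \cite{BG,LE}. We do not claim that its coefficient is optimal.

For a channel of capacity $K$, the capacity-achieving output distribution $\q$ satisfies $D(\p_x\|\q)\le K$ for all $x$ \cite{CT}. Applying Theorem~\ref{th:univ} to a block of uses gives the following.

\begin{corollary}
For a finite memoryless channel of capacity $K$ and every $b\ge2$, there is an exact simulation of $b$ uses with the following guarantee. On every input word $x_1\cdots x_b$, it reads on average at most $\sum_iH(\p_{x_i})+2$ fair bits and sends on average at most $bK+O(\log b)$ bits. No exact simulation reads fewer fair bits on average on any input word.
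\end{corollary}

\section{Conclusions}

We have determined how much communication is lost by insisting on minimum randomness. For a seed independent of the input, which is the setting of minimum-entropy couplings, the worst-case loss is $\log\log(3+G)\pm O(1)$ bits. If the number of coin flips may depend on the input, the loss is at most $8.5$ bits.

Several questions remain. We have not optimized the constants. We do not know the tradeoff when $H(Z)$ must be within a small $\varepsilon>0$ of $R^*$, nor the best coefficient of the logarithm in Theorem~\ref{th:univ}. Finally, our algorithms are polynomial in the size of the channel matrix, and Theorem~\ref{th:univ} is only an existence result. It would be useful to have constructions for memoryless channels that are polynomial in the block length.

\end{document}
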